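# Exact dual Yang–Baxter equation and complete Bethe ansatz for every time of the nonlinear Schrödinger hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-Lax operator of the nonlinear Schrödinger equation is known to obey a dual quantum Yang–Baxter equation to first order in a lattice spacing. We construct its quantum monodromy matrix directly in the continuum, together with those of all higher time-Lax operators, and prove that the Yang–Baxter equation holds exactly. The resulting models have an indefinite metric, complex spectrum and Jordan blocks. We prove that their Bethe ansatz is nevertheless complete, for all particle numbers and all nonzero complex couplings and twists, by deriving an explicit expansion over the solutions of the Bethe equations.

---

To solve a quantum field model by inverse scattering one needs an operator-valued monodromy matrix, a Yang–Baxter equation (YBE) for it, and enough Bethe vectors to span the states. For the nonlinear Schrödinger (NLS) equation quantized at fixed time, the first two go back to Sklyanin [1,2]. The third, for repulsive coupling, is due to Dorlas [3].

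Kundu proposed to quantize at fixed position instead, using the time-Lax operator $V_2$ and an equal-space commutator [4]. The classical part of this proposal is now understood. Every Lax operator $V_m$ of the hierarchy has an equal-space Poisson bracket governed by the rational $r$-matrix [5–7].

Much less is known about the quantum part. In [4,8] the dual YBE is checked only for $m=2$ and only to first order in the lattice spacing, and the continuum limit is taken formally. Exact quadratic algebras exist for discrete-time Lax operators [9], and exact lattice Lax matrices exist in every degree [10]. To our knowledge, no continuum monodromy operator has been constructed for any $m\ge2$, and no completeness result is available there. We supply both for every $m$. The ordinary model $m=1$ is included in the formulas, but we claim nothing new for it.

Fix a monic polynomial $p(\lambda)$ of degree $m$, a coupling $c\in\mathbb C\setminus\{0\}$ and an interval $0\le t\le T$, and put $\eta=ic$. Take $m$ Bose fields with $[a_\alpha(t),a_\beta^\dagger(t')]=\delta_{\alpha\beta}\delta(t-t')$ and $a_\alpha|0\rangle=0$, where $0\le\alpha<m$. Define

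$$
X=\sum_\alpha a_\alpha\lambda^{-\alpha-1},\qquad Y=\frac{c}{p(\lambda)}\sum_\alpha a_\alpha^\dagger\lambda^\alpha,\qquad G(x)=\begin{pmatrix}x&1\\-x^2&-x\end{pmatrix},
$$

and $M=\tfrac12G'(X)+YG(X)$. With $[\ ]_+$ denoting the polynomial part at $\lambda=\infty$, our Lax operator is

$$
V=i[pM]_+=v+\sum_\alpha a_\alpha^\dagger v_\alpha,\qquad v=\tfrac i2[p\,G'(X)]_+,\qquad v_\alpha=\eta[\lambda^\alpha G(X)]_+ . \tag{1}
$$

Classically, this is a Dyson–Maleev type parametrization, through order $\lambda^{-m}$, of the general series $M=\sigma_3/2+O(\lambda^{-1})$ with $M^2=1/4$. That series generates the hierarchy through $V_n=i[\lambda^nM]_+$ [11]. Thus $p=\lambda^m$ gives $V_m$, and other polynomials give oblique directions in the space of times. The classical limit of our commutator is the dual bracket of [6] (Appendix II). Other canonical coordinates for that bracket appear in [7].

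For $p=\lambda^2$ write $a_0=q$, $a_1=iq_x$, $a_1^\dagger=q^*$ and $a_0^\dagger=-iq_x^*$. Then

$$
V=i\begin{pmatrix}\lambda^2/2+c\,q^*q&c(\lambda q^*-iq_x^*)\\-\lambda q-iq_x&-\lambda^2/2-c\,q^*q\end{pmatrix},\qquad [q(t),q_x^*(t')]=i\delta(t-t'),\qquad [q,q^*]=0 .
$$

This is the time-Lax operator of $iq_t=-q_{xx}+2c|q|^2q$. Up to normalizations, the model of [4] is the case $c=-1$ with $t$ reversed.

We describe an $N$-particle state by its wave function $F_\alpha(t)=\langle0|a_{\alpha_1}(t_1)\cdots a_{\alpha_N}(t_N)|F\rangle$ on $\Delta_N=\{0\le t_1\le\dots\le t_N\le T\}$. Let $\mathcal C_N$ be the space of continuous wave functions on $\Delta_N$, with the supremum norm. Their Bose-symmetric extensions may jump where two times coincide. The dual monodromy matrix is the normal-ordered, time-ordered exponential

$$
S(\lambda)=\;:\!\mathcal T\exp\int_0^TV(\lambda,t)\,dt\!:\;=\begin{pmatrix}A&B\\C&D\end{pmatrix}. \tag{2}
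$$

**Theorem 1.** *The entries of (2) are bounded operators $A,D:\mathcal C_N\to\mathcal C_N$, $B:\mathcal C_N\to\mathcal C_{N+1}$ and $C:\mathcal C_N\to\mathcal C_{N-1}$, entire in $\lambda$. With $P$ the permutation matrix and $R(\lambda)=\lambda+\eta P$, they satisfy*

$$
R(\lambda-\mu)\,S_1(\lambda)S_2(\mu)=S_2(\mu)S_1(\lambda)\,R(\lambda-\mu). \tag{3}
$$

No lattice or counterterm is involved. For $m\ge3$ the operator $V$ is cubic in the fields, so the product of two monodromy matrices could contain double contractions. They vanish because $G^2=0$. The proof (Appendices I and II) lets $S$ act on continuous matrix product states. These were introduced by Verstraete and Cirac, and related to the $m=1$ Bethe ansatz by Maruyama and Katsura [12].

By (3), the operators $\tau(\lambda)=\kappa A(\lambda)+D(\lambda)$ commute for any fixed twist $\kappa\ne0$. Put $f(z,z')=(z-z'+\eta)/(z-z')$ and $E(\lambda)=e^{iTp(\lambda)/2}$. Up to a nonzero factor, the vector $B(z_1)\cdots B(z_N)|0\rangle$ has the wave function

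$$
\psi_z(t)_\alpha=\sum_{w\in S_N}\mathcal A(z_{w(1)},\dots,z_{w(N)})\prod_j z_{w(j)}^{\alpha_j}e^{-it_jp(z_{w(j)})},\qquad \mathcal A(z)=\prod_{j<k}f(z_k,z_j). \tag{4}
$$

Let $\Omega=\{z\in\mathbb C^N: z_j-z_k\ne\eta\text{ for all }j,k\}$. On $\Omega$ the Bethe equations are

$$
b_j(z):=e^{-iTp(z_j)}\prod_{k\ne j}s(z_j-z_k)=\kappa,\qquad s(x)=\frac{x+\eta}{x-\eta}. \tag{5}
$$

For a solution with distinct roots, $\psi_z$ is an eigenvector of $\tau(\lambda)$ with eigenvalue

$$
\Lambda(\lambda,z)=\kappa E(\lambda)\prod_jf(z_j,\lambda)+E(\lambda)^{-1}\prod_jf(\lambda,z_j). \tag{6}
$$

The dual charges are read off from $\ln(\Lambda/\kappa E)$ in the sectors where $E$ grows exponentially. The coefficient of $\lambda^{-k}$ is $\frac1k\sum_j[z_j^k-(z_j+\eta)^k]$.

For $p=\lambda^2$, equations (5) are the Lieb–Liniger equations with energy in place of momentum. Such an exchange is used at the thermodynamic level in [14]. In this case, with $\kappa=1$, the Bethe vectors also diagonalize the dual Hamiltonian of [4,8], with eigenvalue $\sum_jz_j$ (Appendix III):

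$$
H=\int_0^T\big(q_x^*q_x+iq^*q_t-c\,q^{*2}q^2\big)\,dt . \tag{7}
$$

Completeness cannot be deduced from self-adjointness. If $q^*$ is the adjoint of $q$, then $q^*|0\rangle$ is a null vector that is not orthogonal to $q_x^*|0\rangle$, so the metric is indefinite. The one-particle roots $z^2\in(2\pi/T)\mathbb Z$ already include imaginary values. The equations can also have multiple solutions. We therefore attach to each solution $z^*\in\Omega$ the space of generalized Bethe vectors

$$
\mathcal E(z^*)=\Big\{\operatorname{Res}_{z^*}\frac{h(z)\,\psi_z\,d^Nz}{\mathcal A(z)\prod_j(b_j(z)-\kappa)}\ :\ h\text{ holomorphic near }z^*\Big\}. \tag{8}
$$

Here Res is the Grothendieck residue [15] with respect to the $N$ functions $b_j-\kappa$. The factor $1/\mathcal A$ is holomorphic on $\Omega$.

At a simple solution with distinct roots, $\mathcal E(z^*)$ is spanned by $\psi_{z^*}$. In general it consists of finite combinations of $z$-derivatives of $\psi_z$. These are needed: for $p=\lambda^m$, $\kappa=1$ and $N=1$, the root $z=0$ carries a Jordan block of size $m$.

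Define polynomials $\pi_\alpha$ by $(p(z)-p(z'))/(z-z')=\sum_\alpha\pi_\alpha(z)z'^\alpha$, and put

$$
\hat F(z)=\sum_\alpha\int_{\Delta_N}F_\alpha(t')\prod_j\pi_{\alpha_j}(z_j)\,e^{it'_jp(z_j)}\,d^Nt' .
$$

Fix $\gamma$ with $1-1/m<\gamma<1$. Call $F$ a test function if it has compact support in the interior of $\Delta_N$ and satisfies $|\partial^\beta F|\le C^{|\beta|+1}(\beta!)^{1/\gamma}$ for all $\beta$. These Gevrey functions are dense in $L^2(\Delta_N)\otimes\mathbb C^{m^N}$.

**Theorem 2.** *Let $p$, $T$ and $N$ be arbitrary, and let $c,\kappa\ne0$.*

*(i) The solutions of (5) in $\Omega$ are isolated. Each $\mathcal E(z^*)$ is finite-dimensional and invariant under $\tau(\lambda)$. For $\lambda\notin\{z_j^*\}$, the operator $\tau(\lambda)-\Lambda(\lambda,z^*)$ is nilpotent on it.*

*(ii) Every test function has the expansion*

$$
F=(-i\kappa)^N\sum_{z^*}\operatorname{Res}_{z^*}\frac{\hat F(z)\,\psi_z\,d^Nz}{\mathcal A(z)\prod_j(b_j(z)-\kappa)} . \tag{9}
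$$

*The sum runs over all solutions in $\Omega$, collected in finite groups independent of $F$. The series of groups converges absolutely in $\mathcal C_N$. In particular, the generalized Bethe vectors span a dense subspace of $L^2(\Delta_N)\otimes\mathbb C^{m^N}$.*

Writing sums over Bethe roots as multidimensional residues is a known device for lattice models on a ring [16]. Shifting contours is a known route to completeness for the $\delta$-Bose gas on the line [17]. In our argument (Appendices IV and V) each of the $N$ equations receives its own twist. The sum over all solutions is then holomorphic in the twists, and all its nonconstant Laurent coefficients turn out to vanish. The solutions never have to be classified, and no string hypothesis enters.

To summarize, every time direction of the NLS hierarchy carries a continuum quantum model with an exact dual YBE and a complete Bethe ansatz. For the NLS time itself this turns the first-order relation of [4] into an operator identity, and (9) shows that the Bethe vectors suffice. We have defined the higher charges through $\tau(\lambda)$ and have identified only (7) with a local expression in the fields. We do not claim that (9) converges for every $L^2$ function.

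## Appendix

### I. Dual monodromy matrix

Contracting the creation operators in (2) with the outgoing particles gives the following formula, which is the precise definition of $S$:

$$
(SF)_\beta(t_1,\dots,t_n)=\sum_{I\subset\{1,\dots,n\}}\sum_{k\ge0}\int_{\Delta_k}\!d^ku\,\langle0|\prod_{j\notin I}a_{\beta_j}(t_j)\;\mathcal T\Big\{\prod_{j\in I}v_{\beta_j}(t_j)\prod_{l=1}^kv(u_l)\Big\}|F\rangle . \tag{10}
$$

The symbol $\mathcal T$ puts later matrices on the left, and equal $t_j$ are ordered by their index. Explicitly,

$$
v=\tfrac i2p\,\sigma_3-i[pX]_+\sigma^-,\qquad v_\alpha=\eta\big(\lambda^\alpha\sigma^++[\lambda^\alpha X]_+\sigma_3-[\lambda^\alpha X^2]_+\sigma^-\big).
$$

Only annihilation operators occur in (10), so each matrix element is a combination of values of $F$. A single vertex contains two annihilators only through $X^2$. The coefficients $\sum_{\alpha+\alpha'=\mathrm{const}}a_\alpha a_{\alpha'}$ of $X^2$ are symmetric in $\alpha,\alpha'$. Both one-sided limits at coinciding times therefore give the same value, and (10) is unambiguous.

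The $k$-th term is continuous on $\Delta_n$ and polynomial in $\lambda$. It is bounded by $C^{k+1}\|F\|/k!$, locally uniformly in $\lambda$. In $V$, each $\sigma^\pm$ comes with a change of particle number by $\pm1$. This proves the first sentence of Theorem 1.

Now let $Q,Z_0,\dots,Z_{m-1}$ be any square matrices of the same size. Consider the matrix product state with components

$$
F_\alpha(t)=\langle \ell|\,e^{(T-t_N)Q}Z_{\alpha_N}e^{(t_N-t_{N-1})Q}\cdots Z_{\alpha_1}e^{t_1Q}\,|\ell'\rangle,\qquad N\ge0. \tag{11}
$$

On this state $a_\alpha(u)$ inserts $Z_\alpha$ at time $u$. Thus $X(\lambda)$ becomes $Z(\lambda)=\sum_\alpha Z_\alpha\lambda^{-\alpha-1}$. The sum over $I$ in (10) replaces $Z_\beta$ by $Z_\beta+v_\beta$. The sum over $k$ is the Dyson series that replaces $Q$ by $Q+v$. Hence $S_{ab}(\lambda)F$ again has the form (11), with matrices of twice the size and boundary vectors $\langle a|\otimes\langle\ell|$ and $|b\rangle\otimes|\ell'\rangle$.

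Let "res" denote the coefficient of $z^{-1}$ at infinity. Since $[\phi]_+(\lambda)=\operatorname{res}\,\phi(z)/(z-\lambda)$, the new matrices are

$$
\tilde Z(z)=Z(z)+g\,G(Z(z)),\qquad \tilde Q=Q+\frac{i}{2\eta}\operatorname{res}\,p(z)\,g\,G'(Z(z)),\qquad g=\frac{\eta}{z-\lambda}. \tag{12}
$$

The first relation is read modulo $z^{-m-1}$. Terms of that order in $Z$ affect neither relation.

States (11) span a dense subspace of each $\mathcal C_N$. Indeed, let $Q$ consist of $N+1$ nilpotent Jordan blocks, and let $Z_{\alpha_j}$ join the end of the $j$-th block to the start of the next. This produces any monomial in $t_1,t_2-t_1,\dots,t_N-t_{N-1}$ in any single component. Polynomials are dense by the Weierstrass theorem.

### II. Exact dual quantum YBE

Write $G_1=G(x)\otimes1$ and $G_2=1\otimes G(x)$. We use two identities:

$$
G(x)^2=0,\qquad G_1'G_2-G_1G_2'=(G_1-G_2)P. \tag{13}
$$

Conjugation by $1-x\sigma^-$ sends $\sigma^+$ to $G(x)$ and $\sigma_3$ to $G'(x)$, so it suffices to take $x=0$. There the first identity is clear. Both sides of the second send $|11\rangle,|12\rangle,|21\rangle,|22\rangle$ to $0,\ |11\rangle,\ -|11\rangle,\ |12\rangle-|21\rangle$ respectively.

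Put $g_1=\eta/(z-\lambda)$, $g_2=\eta/(z-\mu)$ and

$$
N_{12}(x)=g_1G_1+g_2G_2+g_1g_2G_1'G_2,\qquad N_{21}(x)=g_1G_1+g_2G_2+g_1g_2G_1G_2' .
$$

Apply (12) first for $S_2(\mu)$ and then for $S_1(\lambda)$. The series $Z(z)$ commutes with $G_2(Z(z))$, and $G_2^2=0$. So the Taylor expansions of $G_1$ and $G_1'$ at $Z+g_2G_2$ stop at first order. The state $S_1(\lambda)S_2(\mu)F$ therefore has the matrices

$$
Z+N_{12}(Z),\qquad Q+\frac{i}{2\eta}\operatorname{res}\,p\,\big(N_{12}'-g_1g_2G_1'G_2'\big)(Z). \tag{14}
$$

The state $S_2(\mu)S_1(\lambda)F$ has the same matrices with $N_{21}$ in place of $N_{12}$.

Now $PG_1'G_2=G_1G_2'P$ and $(\lambda-\mu)g_1g_2=\eta(g_1-g_2)$. With $R=R(\lambda-\mu)$, these relations and (13) give

$$
RN_{12}-N_{21}R=\eta(g_1-g_2)\big[G_1'G_2-G_1G_2'+(G_2-G_1)P\big]=0. \tag{15}
$$

This is a polynomial identity in $x$. We may differentiate it and substitute $x=Z(z)$. Also, $G_1'G_2'$ commutes with $R$. Hence $R$ intertwines the two sets of matrices (14), and so it intertwines all the products in (11). This proves (3) on matrix product states. Density and boundedness extend it to every $\mathcal C_N$. ∎

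For the classical limit, take $\{a_\alpha(t),a_\beta^\dagger(t')\}=\delta_{\alpha\beta}\delta(t-t')$. The difference between the two versions of (14) then lists the coefficients of $a_\alpha^\dagger$ and of $1$ in $\{V(\lambda)\otimes1,1\otimes V(\mu)\}$. By (15) this bracket equals

$$
-\frac{\eta}{\lambda-\mu}\,[P,\,V(\lambda)\otimes1+1\otimes V(\mu)]\,\delta(t-t').
$$

Up to normalization, this is the dual bracket of [4–6].

### III. Bethe vectors and the dual Hamiltonian

Taking $Q=Z=0$ in (12) gives $C|0\rangle=0$, $A|0\rangle=E|0\rangle$ and $D|0\rangle=E^{-1}|0\rangle$. It also shows that $B(z)|0\rangle$ has the wave function $\eta E(z)z^\alpha e^{-itp(z)}$.

Let $\Phi(z)=\prod_jB(z_j)|0\rangle$. We use two standard consequences of (3) and these vacuum relations [13]. The first is the off-shell formula

$$
\tau(\lambda)\Phi(z)=\Lambda(\lambda,z)\Phi(z)+\sum_j\frac{\eta E(z_j)}{\lambda-z_j}\,(\kappa-b_j)\prod_{k\ne j}f(z_k,z_j)\;\Phi(z)\big|_{z_j\to\lambda}. \tag{16}
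$$

The second is the Izergin–Korepin formula for a product $S=S^lS^e$ of two solutions of (3) with mutually commuting entries:

$$
\Phi(z)=\sum_{I\sqcup I'=\{1,\dots,N\}}\ \prod_{j\in I}E^l(z_j)\prod_{k\in I'}E^e(z_k)^{-1}\prod_{j\in I,\,k\in I'}f(z_k,z_j)\;\Phi^l(z_{I'})\otimes\Phi^e(z_I).
$$

By (11) and (12), our $S$ factorizes in this way when $[0,T]$ is cut into a later and an earlier part. Cut it into $N$ intervals, each containing one $t_j$, and iterate. The result is $\Phi(z)=\eta^N\prod_jE(z_j)\,\psi_z$, with $\psi_z$ as in (4). In particular $\psi_z$ is entire in $z$. Formula (16) gives (5) and (6).

*Proof of Theorem 2(i).* The solutions are isolated by Lemma 2 below. So the algebra of holomorphic germs at $z^*$ modulo the ideal generated by the $b_j-\kappa$ is finite-dimensional. The residue in (8) vanishes on that ideal, so $\mathcal E(z^*)$ is finite-dimensional.

The function $\prod_{k\ne j}f(z_k,z_j)/\mathcal A(z)$ is holomorphic on $\Omega$. After division by $\mathcal A$, the sum in (16) therefore lies in the ideal. Hence $\tau(\lambda)$ acts in (8) by $h\mapsto\Lambda(\lambda,z)h$. Finally, $\Lambda(\lambda,z)-\Lambda(\lambda,z^*)$ vanishes at $z^*$, so it is nilpotent in the quotient algebra. ∎

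Now take $p=\lambda^2$, so that

$$
H=\int(a_0^\dagger a_1+ia_1^\dagger\partial_ta_0-c\,a_1^{\dagger2}a_0^2)\,dt .
$$

Inside $\Delta_N$ the quadratic part multiplies each term of (4) by $\sum_jz_j$. On the wall $t_j=t_{j+1}$, display only the indices $\alpha_j,\alpha_{j+1}$. Pairing the terms of (4) that differ by the exchange of these two particles gives

$$
\psi_{01}-\psi_{10}=\eta\,\psi_{00}.
$$

In the symmetric extension $\psi_{00}$ is continuous, while $\psi_{01}$ and $\psi_{10}$ are interchanged across the wall. So $i\partial_j\psi_{01}+i\partial_{j+1}\psi_{10}$ contains the term $2c\,\psi_{00}\,\delta(t_j-t_{j+1})$. The quartic term cancels it exactly.

Moving the particle with rapidity $z_j$ from $t=0$ to $t=T$ multiplies a term of (4) by $b_j$. For $\kappa=1$ the wave function is thus periodic, and $H\psi_z=(\sum_jz_j)\psi_z$.

### IV. Bounds on the Bethe map

From here on $C$ denotes a positive constant, $\langle z\rangle=1+|z|$ and $y_j=\operatorname{Im}p(z_j)$.

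Choose a smooth $\chi\ge0$ on $(0,\infty)$ with $\chi(x)=-\frac12\ln x$ for $x\le\frac18$ and $\chi(x)=0$ for $x\ge\frac14$. For $j\ne k$ and parameters $\epsilon_{jk}\in[0,1]$ put

$$
\xi_{jk}=\chi\Big(\Big|\frac{z_j-z_k}{\eta}-1\Big|^2+\epsilon_{jk}\Big),\qquad u_j=\sum_{k\ne j}(\xi_{jk}-\xi_{kj}),\qquad \xi=\sum_{j\ne k}\xi_{jk}.
$$

At $\epsilon=0$ we have $\ln|b_j|=Ty_j+u_j+\rho_j$. This defines a function $\rho_j$ that is smooth on $\mathbb C^N$ and bounded together with its first derivatives. We deform $\ln|b_j|$ to

$$
L_j=Ty_j+u_j+\theta\rho_j-r_j,\qquad \theta\in[0,1],\quad r\in\mathbb R^N .
$$

**Lemma 1.** *Suppose that $\xi<\infty$ and that all $|L_j|\le C_0$ at a point $z$. Let $\varrho\ge0$ be such that $r_j-r_k\le\varrho$ whenever $\xi_{jk}>0$. Then*

$$
\xi+|Ty-r|\le C\big(\varrho+\langle z\rangle^{m-1}\big),
$$

*with $C$ independent of $z,r,\theta,\epsilon$ and $\varrho$.*

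*Proof.* For any real vector $x$,

$$
\sum_ju_jx_j=\sum_{j\ne k}\xi_{jk}(x_j-x_k).
$$

If $\xi_{jk}>0$, then $\operatorname{Re}(z_j/\eta)>\operatorname{Re}(z_k/\eta)$ and $|z_j-z_k|<2|\eta|$. The second inequality gives $|y_j-y_k|\le C\langle z\rangle^{m-1}$.

First let $x_j\in\{1,\dots,N\}$ be the rank of $\operatorname{Re}(z_j/\eta)$. The identity gives $\xi\le C|u|$.

Next let $x=u$. Since $u_j=r_j-Ty_j+O(1)$, the identity gives $|u|^2\le C(\varrho+\langle z\rangle^{m-1})\,\xi$. The two inequalities bound $|u|$, and hence also $\xi$ and $|Ty-r|$. ∎

Call a quantity *moderate* if it is bounded by $C\exp(C\langle z\rangle^{m-1})$. Under the hypotheses of Lemma 1, with $\varrho$ bounded, the first derivatives of $L_j$ in $z,\bar z,\epsilon,\theta$ and $r$ are moderate. So is $s(z_j-z_k)$ for every pair with $\epsilon_{jk}=0$.

**Lemma 2.** *Let $U$ be a polydisc with compact closure in $(\mathbb C^*)^N$. Every connected component $W$ of $b^{-1}(U)$ has compact closure in $\Omega$. Consequently $b:W\to U$ is proper and has finite fibres.*

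*Proof.* Consider a path in $b^{-1}(U)$. Call $I\subset\{1,\dots,N\}$ isolated if $|z_j-z_k|\ge2|\eta|$ along the path for all $j\in I$ and $k\notin I$. In $\prod_{j\in I}b_j$ the factors $s$ internal to $I$ cancel. If $I$ is isolated, the other factors $s$ have bounded single-valued logarithms. So do the coordinates on $U$. Hence $\sum_{j\in I}p(z_j)$ varies along the path by at most a constant independent of the path.

We show by induction on $n$ that, for isolated $I$ with $|I|\le n$, each $z_j$ with $j\in I$ varies by at most a constant $\ell_n$ independent of the path. Put $\ell_0=0$ and $\Gamma=2\ell_{n-1}+3|\eta|$. There are two cases.

Suppose that at some point of the path $I$ splits into two nonempty parts at mutual distance at least $\Gamma$. Take the maximal subpath through that point on which their distance is at least $2|\eta|$. Both parts are isolated there, so by induction their distance stays at least $3|\eta|$. The subpath is therefore the whole path, and the bound $\ell_{n-1}$ applies.

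Otherwise the points $z_j$, $j\in I$, stay within $n\Gamma$ of one another. Then $|z_j^m-c_0|\le C\langle z_j\rangle^{m-1}$ along the path, where only $c_0$ depends on the path. This confines $z_j$ to discs of a fixed radius about the $m$-th roots of $c_0$:

- If $|c_0|\le1$ or $|z_j|\ge2|c_0|^{1/m}$, then $z_j$ and the roots are all bounded.
- In the remaining case, factorize $z_j^m-c_0$. Every root but the nearest is at distance at least $|c_0|^{1/m}\sin(\pi/m)$ from $z_j$, so the nearest is at bounded distance.

A connected subset of these $m$ discs has bounded diameter. This completes the induction.

Taking $I=\{1,\dots,N\}$ shows that $W$ is bounded. By Lemma 1 with $L_j=\ln|b_j|$, the function $\xi$ is then bounded on $W$, so $\overline W\subset\Omega$. Properness follows. The fibres are compact analytic subsets of a domain in $\mathbb C^N$, hence finite. ∎

### V. Completeness

Let $F$ be a test function and let $K$ be the convex hull of its support. Repeated integration by parts gives the Paley–Wiener bound

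$$
|\hat F(z)|\le C\exp\Big(\max_{t'\in K}(-t'\cdot y)-\delta\langle z\rangle^{m\gamma}\Big),\qquad\delta>0. \tag{17}
$$

Since $m\gamma>m-1$, any moderate quantity times $e^{-\delta\langle z\rangle^{m\gamma}}$ is integrable over $\mathbb C^N$.

Fix $t\in\Delta_N$ and $\alpha$. Put $h=\hat F(z)\psi_z(t)_\alpha/\mathcal A(z)$ and $J=\det(\partial\ln b_j/\partial z_k)$. For $n\in\mathbb Z^N$, formulas (4) and (5) give $h\prod_jb_j^{n_j}=\sum_wh_{w,n}$, where

$$
h_{w,n}=\hat F(z)\prod_jz_j^{\alpha_{w^{-1}(j)}}e^{-i\bar t_jp(z_j)}\prod_{j<k}s(z_j-z_k)^{\nu_{jk}},\qquad \bar t_j=t_{w^{-1}(j)}+n_jT. \tag{18}
$$

Here $\nu_{jk}=n_j-n_k+1$ if $w^{-1}(j)>w^{-1}(k)$, and $\nu_{jk}=n_j-n_k$ otherwise.

*Step 1: the sum over solutions is holomorphic in the twists.* We use the trace theorem [15]. If $b:W\to U$ is a proper holomorphic map between domains in $\mathbb C^N$ and $h$ is holomorphic on $W$, then the sum of the residues of $h\,d^Nz/\prod_j(b_j-k_j)$ over $b^{-1}(k)$ is holomorphic in $k\in U$.

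For $U$ and $W$ as in Lemma 2, the function

$$
\mathcal G_W(k)=\sum_{z\in W,\ b(z)=k}\operatorname{Res}_z\frac{h\,d^Nz}{\prod_j(b_j/k_j-1)}
$$

is therefore holomorphic on $U$. At regular values of $b$ it equals $\sum h/J$. A change of variables gives

$$
\int_U\sup_t|\mathcal G_W|\le C\int_W\sup_t|hJ| .
$$

By Lemma 1, (17) and (18), the right sides have a finite sum over $W$. By the mean value inequality, $\sum_W\sup_t|\mathcal G_W|$ converges uniformly on compact subsets of $U$.

The sums $\mathcal G=\sum_W\mathcal G_W$ for overlapping polydiscs agree at regular values, and hence everywhere. They define one holomorphic function $\mathcal G$ on $(\mathbb C^*)^N$. Theorem 2(ii), with the solutions grouped by components $W$, is the statement $\mathcal G(\kappa,\dots,\kappa)=i^NF_\alpha(t)$. We prove that $\mathcal G$ takes this value identically.

*Step 2: Laurent coefficients.* Let $\varphi$ be smooth, with $\varphi=0$ on $(-\infty,-1]$ and $\varphi=1$ on $[1,\infty)$. Put

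$$
I_{w,n}=\int_{\mathbb C^N}h_{w,n}\,d^Nz\wedge d\varphi(L_1)\wedge\dots\wedge d\varphi(L_N). \tag{19}
$$

The integrand is supported where all $|L_j|\le1$. For $L_j=\ln|b_j|$ the integral converges absolutely by Lemma 1 and (17). Changing variables to $k=b(z)$ gives

$$
\sum_wI_{w,n}=\int k^n\mathcal G(k)\bigwedge_j\frac{dk_j}{k_j}\wedge\bigwedge_jd\varphi(\ln|k_j|)=c_N\,[k^{-n}]\,\mathcal G . \tag{20}
$$

Here $[k^{-n}]$ extracts a Laurent coefficient, and $c_N=\pm(2\pi i)^N$ depends only on $N$.

*Step 3: deformation.* Fix $w$ and $n$. Let $\Pi$ be the set of ordered pairs $(j,k)$ for which $s(z_j-z_k)$ occurs in (18) with a positive power, using $s(-x)=1/s(x)$. The poles of $h_{w,n}$ lie on the hyperplanes $z_j-z_k=\eta$ with $(j,k)\in\Pi$.

Keep $\epsilon_{jk}=0$ for $(j,k)\in\Pi$. We claim that (19) does not depend on $\theta$, on $r$, or on the other $\epsilon_{jk}$.

Join two choices of these parameters by a segment, and regard the integrand as a $2N$-form on $\mathbb C^N\times[0,1]$. By Lemma 1 it vanishes near every point where some $\xi_{jk}$ is infinite, and these points include the poles. So the form is smooth. It is closed, because $h_{w,n}d^Nz$ is holomorphic of top degree. Its coefficients are moderate multiples of $e^{-\delta\langle z\rangle^{m\gamma}}$. Stokes' theorem therefore has no contribution from infinity, which proves the claim.

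We now set $\theta=0$, and $\epsilon_{jk}=1$ outside $\Pi$. Then $\xi_{jk}$ can be nonzero only for $(j,k)\in\Pi$.

*Step 4: all terms with $(w,n)\ne(\mathrm{id},0)$ vanish.* In this case $\bar t$ is not in the interior of $\Delta_N$, so $\bar t\notin K$. Let $t^*$ be the point of $K$ nearest to $\bar t$, and put $d=\bar t-t^*\ne0$. By convexity,

$$
(\bar t-t')\cdot d\ge|d|^2\qquad\text{for all }t'\in K .
$$

For $j<k$ we have $(\nu_{jk}-1)T\le\bar t_j-\bar t_k\le\nu_{jk}T$ and $0<t_k^*-t_j^*<T$. Hence

$$
(\nu_{jk}-1)T<d_j-d_k<(\nu_{jk}+1)T .
$$

So $d_j-d_k$ has the sign of $\nu_{jk}$ whenever $\nu_{jk}\ne0$. In other words, $d_j>d_k$ for every $(j,k)\in\Pi$.

Choose $r=-\zeta d$ with $\zeta>0$. Then $r_j<r_k$ on $\Pi$, and Lemma 1 applies with $\varrho=0$. On the support of the integrand, uniformly in $\zeta$,

$$
y=-\zeta d/T+O(\langle z\rangle^{m-1}),\qquad \xi=O(\langle z\rangle^{m-1}).
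$$

The factors $s^{\nu_{jk}}$ and the derivatives of the $L_j$ are thus moderate uniformly in $\zeta$. By (17) and (18),

$$
|I_{w,n}|\le Ce^{-\zeta|d|^2/T}\int_{\mathbb C^N}e^{C\langle z\rangle^{m-1}-\delta\langle z\rangle^{m\gamma}} .
$$

The left side does not depend on $\zeta$. Letting $\zeta\to\infty$ gives $I_{w,n}=0$.

*Step 5: the remaining term.* For $(w,n)=(\mathrm{id},0)$ the set $\Pi$ is empty, and we may take $L_j=Ty_j=\ln|e^{-iTp(z_j)}|$. Change variables to $k_j=e^{-iTp(z_j)}$. As in (20), $I_{\mathrm{id},0}/c_N$ is the constant Laurent coefficient of

$$
\sum_{z:\ e^{-iTp(z_j)}=k_j}\hat F(z)\prod_j\frac{z_j^{\alpha_j}e^{-it_jp(z_j)}}{-iT\,p'(z_j)} .
$$

For a regular value $\omega$ of $p$, Lagrange interpolation gives $\sum_{p(z)=\omega}z^\alpha\pi_\beta(z)/p'(z)=\delta_{\alpha\beta}$. The sum therefore reduces to

$$
(-iT)^{-N}\sum_{\omega:\ e^{-iT\omega_j}=k_j}e^{-it\cdot\omega}\int F_\alpha(t')e^{it'\cdot\omega}d^Nt'=i^NF_\alpha(t).
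$$

The last equality is the twisted Fourier series of $F_\alpha$, extended by zero to $[0,T]^N$.

By (20), the constant Laurent coefficient of $\mathcal G$ is $i^NF_\alpha(t)$ and all the others vanish. This proves (9). Each group of terms in (9) lies in a finite sum of spaces $\mathcal E(z^*)$, and test functions are dense in $L^2$. Theorem 2 follows. ∎
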